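\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Sharp bounds for unavoidable patterns in complete bipartite\\ topological graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C_{k,k}$ be the straight-line drawing of $K_{k,k}$ whose parts lie on two parallel lines. Keszegh, Suk, Tardos, and Zeng proved that a weakly isomorphic copy of $C_{k,k}$ appears in every complete bipartite simple topological graph with parts of size $2(k-1)^4+1$ and $2^{k^{5k}}$. We show that parts of size $k^2$ and $k^{O(1)}2^k$ suffice, and so do parts of size $2k-1$ and $k^{O(1)}(2k)^{2k}$. In both statements the second size is optimal up to the polynomial factor, and $2k-1$ cannot be lowered. It follows that an $n$-vertex simple topological graph with no copy of $C_{k,k}$ has $O(kn^{2-1/(2k-1)})$ edges. Our method also gives a plane path of length $n^{1/9-o(1)}$ in every complete $n$-vertex simple topological graph, improving the previous bound of $\Omega(\log n/\log\log n)$.
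\end{abstract}

\section{Introduction}

In a \textit{topological graph}, the vertices are points in the plane, and each edge is a simple arc that joins its two endpoints and avoids all other vertices. A common interior point of two edges must be a proper crossing. The graph is \textit{simple} if any two edges have at most one common point, endpoints included, and it is \textit{plane} if it has no crossings. Two topological graphs are \textit{weakly isomorphic} if some isomorphism of the underlying graphs preserves both the crossing and the non-crossing pairs of edges. We write $C_{s,t}$ for the straight-line drawing of $K_{s,t}$ with its two parts on two parallel lines. A \textit{copy} of $C_{s,t}$ is a topological subgraph weakly isomorphic to it.

In 1998, Negami \cite{Ne} proved that every sufficiently large complete bipartite simple topological graph contains a copy of $C_{k,k}$. The corresponding problem for complete graphs was studied by Pach, Solymosi, and T\'oth \cite{PST} and by Suk and Zeng \cite{SZ}, and for complete multipartite graphs by Balogh, Parada, and Salazar \cite{BPS}. Recently, Keszegh, Suk, Tardos, and Zeng \cite{KSTZ} showed that Negami's theorem holds for parts $U$ and $V$ with $|U|>2(k-1)^4$ and $|V|\ge 2^{k^{5k}}$. To our knowledge, this is the best previous bound. They suspected that $|V|$ could be taken single exponential in a power of $k$. We confirm this in a sharp form.

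\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for $k\ge2$, a complete bipartite simple topological graph with parts $U$ and $V$ contains a copy of $C_{k,k}$ whenever
\[
|U|\ge k^2\ \text{ and }\ |V|\ge k^C2^k,\qquad\text{or}\qquad |U|\ge 2k-1\ \text{ and }\ |V|\ge k^C(2k)^{2k}.
\]
\end{theorem}

These are the two ends of a trade-off. Let $N(m,k)$ be the least $n$ such that every complete bipartite simple topological graph with parts of size $m$ and $n$ contains a copy of $C_{k,k}$, with $N(m,k)=\infty$ if there is no such $n$. This function is non-increasing in $m$. Theorem~\ref{main} consists of the cases $m=k^2$ and $d=1$ of the following.

\begin{theorem}\label{upper}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] If $m=2k-2+d$ with $1\le d\le k$, then $N(m,k)\le 2^m k^{2k/d+O(1)}$.
\item[(ii)] If $m\ge 3k-2$, then $N(m,k)\le k^{O(1)}2^{k+O(k^2/m)}$.
\end{enumerate}
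\end{theorem}

\noindent Our next result gives matching lower bounds. Its last part comes from the random construction in \cite{KSTZ}, applied with parts of unequal size.

\begin{proposition}\label{lower}
Let $k\ge3$. Then $N(2k-2,k)=\infty$, and the following hold.
\begin{enumerate}
\item[(i)] If $m=2k-2+d$ with $1\le d\le k$, then
$N(m,k)>(k-1)^{\lfloor m/d\rfloor}\binom{m}{\lfloor m/2\rfloor}\big/\sum_{i\le d+3}\binom mi$.
\item[(ii)] For every $m$ we have $N(m,k)>2^k/m$.
\end{enumerate}
\end{proposition}

\noindent Thus $N(m,k)$ is finite exactly when $m\ge 2k-1$, and both bounds on $|V|$ in Theorem~\ref{main} are optimal up to a factor polynomial in $k$. More generally,
\begin{align}
\log N(2k-2+d,k)&=2k+\frac{2k}{d}\log k+O\Big(d\log\frac{2k}{d}\Big)&&\text{for }1\le d\le k,\label{eq:small}\\
\log N(m,k)&=k+O\Big(\frac{k^2}{m}+\log m\Big)&&\text{for }m\ge3k-2.\label{eq:large}
\end{align}

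It was shown in \cite{KSTZ} that an $n$-vertex simple topological graph with no copy of $C_{k,k}$ has $O_k(n^{2-\epsilon(k)})$ edges, where $\epsilon(k)=1/(2(k-1)^4+1)$, and the authors asked for the best possible $\epsilon(k)$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a $K_{s,t}$-free graph on $n$ vertices has $O(t^{1/s}n^{2-1/s}+sn)$ edges. Taking $s=2k-1$ and $t=N(s,k)$, we obtain the following.

\begin{theorem}\label{turan}
An $n$-vertex simple topological graph with no copy of $C_{k,k}$ has $O(kn^{2-1/(2k-1)})$ edges.
\end{theorem}

\noindent The standard deletion argument gives $K_{k,k}$-free graphs with $\Omega(n^{2-2/(k+1)})$ edges. Hence the best possible $\epsilon(k)$ has order $1/k$.

\smallskip

Rafla \cite{Raf} conjectured that every complete simple topological graph on $n\ge3$ vertices has a plane Hamiltonian cycle. The longest plane path previously known to exist has length $\Omega(\log n/\log\log n)$, where length counts edges. This is due to Aichholzer et al.\ \cite{Ai} and to Suk and Zeng \cite{SZ}. Copies of $C_{k,k}$ cannot give much more, since they are only guaranteed for $k=O(\log n)$. However, we can find a dense subgraph of a polynomially large $C_{t,t}$.

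\begin{theorem}\label{dense}
There are absolute constants $c,C>0$ with the following property. Let $G$ be a simple topological graph with $n\ge2$ vertices and at least $\delta n^2>0$ edges, and let $t$ be a positive integer with $n\ge C\delta^{-11}t^9\log^3n$. Then $G$ has a topological subgraph with at least $c\delta t^2$ edges that is weakly isomorphic to a subgraph of $C_{t,t}$.
\end{theorem}

\begin{corollary}\label{paths}
Every complete $n$-vertex simple topological graph contains a plane path of length $\Omega(n^{1/9}/\log^{1/3}n)$. An $n$-vertex simple topological graph with no plane path of length $k$ has $O(\sqrt k\,n^{2-1/21})$ edges.
\end{corollary}

\noindent For general $k$, the previous bound in the second statement was $O_k(n^{2-8/k^4})$ \cite{KSTZ}.

The paper is organized as follows. In Section~\ref{sec:model}, we prove our main tool: after losing a small factor in $|V|$ and splitting each vertex of $U$ in two, we may assume that $U$ lies on the boundary of a disk containing the drawing. In Section~\ref{sec:patterns}, we prove Theorem~\ref{upper} and Proposition~\ref{lower}. Section~\ref{sec:paths} treats Theorem~\ref{dense} and Corollary~\ref{paths}, and Section~\ref{sec:remarks} lists what remains open. Logarithms are binary, and implied constants without a subscript are absolute.

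\section{Outer models of bipartite topological graphs}\label{sec:model}

We regard our drawings as lying on the sphere. Without changing which pairs of edges cross, we may assume that the edges are polygonal and that no three of them cross at one point.

Following Cardinal and Felsner \cite{CF}, an \textit{outer drawing} is a bipartite simple topological graph in a closed disk, with the vertices of one part on the boundary circle and the rest of the drawing in the interior. We do not require it to be complete. We call the vertices on the circle \textit{ports} and the others \textit{inner vertices}. Two ports are \textit{linked} if they have a common neighbor.

Let $G$ be a bipartite simple topological graph with parts $U$ and $V$, and let $W\subset V$. Consider an outer drawing $H$ whose set of inner vertices is $W$ and which has two ports for each $u\in U$. Suppose that each $v\in W$ is adjacent to exactly one port of $u$ if $uv\in E(G)$, and to neither port otherwise. The edges of $H$ are then identified with the edges of $G$ between $U$ and $W$. We call $H$ an \textit{outer model} for $W$ if the following hold.
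\begin{enumerate}
\item[(M1)] Two edges that cross in $H$ also cross in $G$.
\item[(M2)] Two edges that cross in $G$, and whose ports are linked, also cross in $H$.
\item[(M3)] If the ports of $x\in U$ and the ports of $y\in U$ alternate around the circle, then some port of $x$ and some port of $y$ are not linked.
\end{enumerate}
Ports with a common neighbor belong to distinct vertices of $U$. So by (M1) and (M2), a subgraph of $H$ whose ports have a common neighbor is weakly isomorphic to the corresponding subgraph of $G$. In particular, a copy of $C_{k,k}$ in $H$ gives a copy in $G$.

\begin{lemma}\label{model}
Let $G$ be a bipartite simple topological graph with parts $U$ and $V$, where $|U|=m$ and $|V|=n\ge2$. Suppose that some $u_0\in U$ is adjacent to all of $V$. Then there is a set $W\subset V$ of size $\Omega(n/(m^6\log^3n))$ that has an outer model.
\end{lemma}

\begin{proof}
An isolated vertex of $U$ can be given two isolated ports, so we assume that there are no isolated vertices. The case $m=1$ is trivial, so let $m\ge2$. We will mark a small number of edges, choose $W$ inside one face of the marked edges, and lift the edges at $W$ to a covering surface.

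\smallskip
\noindent Step 1: Walls. For each $x\in U\setminus\{u_0\}$, fix a path $\pi_x$ of length two from $x$ to $u_0$ and mark its edges. Let $\pi_{u_0}$ be the trivial path. For distinct $x,u\in U$, walk from $x$ along $\pi_x$, and then backwards along $\pi_u$, until the first point that lies on an edge incident to $u$. This point is not $u$, because the walk can reach $u$ only along such an edge. As $G$ is simple, the point lies on exactly one edge at $u$. Follow that edge to $u$, mark it, and call it a \textit{wall} of $u$.

For fixed $u$, let $\tau_u$ be the union of the $m-1$ curves traced in this way. Then $\tau_u$ is a connected subset of the union of the marked edges, and it contains $U$. Moreover, an edge at $u$ that is not a wall meets $\tau_u$ only in $u$. The walls of $u$ divide a small neighborhood of $u$ into fewer than $m$ angles, which we call the \textit{gaps} of $u$. Every other edge at $u$ leaves $u$ through one of the gaps.

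\smallskip
\noindent Step 2: Triples. Fix $u\ne u_0$, let $I_1,\dots,I_r$ be its gaps in cyclic order, and fix $1<j<r$. A \textit{$(u,j)$-triple} is a set of three neighbors of $u$ whose edges leave $u$ through
\[
I_1\cup\dots\cup I_{j-1},\qquad I_j,\qquad I_{j+1}\cup\dots\cup I_r,
\]
respectively. For two such triples, we say that $A$ \textit{splits} $B$ unless all of the following hold:
\begin{itemize}
\item $A\cap B=\emptyset$;
\item $B$ lies in one component of the complement of the six edges between $A$ and $\{u,u_0\}$;
\item the edges from $u_0$ to $B$ start in the same one of the three angles formed by the edges from $u_0$ to $A$.
\end{itemize}
In particular, every triple splits itself.

\begin{claim}\label{split}
For any two $(u,j)$-triples $A$ and $B$, either $A$ splits $B$ or $B$ splits $A$.
\end{claim}

\begin{proof}
Suppose that $A$ does not split $B$. The edges from $u$ to $A$ form three angles at $u$, each of which misses one of the three displayed sets. So the edges from $u$ to $B$ do not all start in the same angle. Hence there are $a,a'\in A$ and $b,b'\in B$ such that the paths $\alpha=aua'$ and $\beta=bub'$ cross at $u$. This is their only common point. The paths $\alpha_0=au_0a'$ and $\beta_0=bu_0b'$ meet only at $u_0$, where they touch without crossing.

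The ends of $\beta_0$ lie in one component of the complement of the closed curve $\alpha\cup\alpha_0$. So $\beta_0$ crosses this curve an even number of times, and all of these crossings are on $\alpha$. Therefore $\alpha$ crosses the closed curve $\beta\cup\beta_0$ an odd number of times. This curve thus separates $a$ from $a'$, and $B$ splits $A$.
\end{proof}

By Claim~\ref{split}, every nonempty family of $(u,j)$-triples has a member that splits at least half of the family. There are fewer than $n^3/2$ triples. As in the usual greedy domination of a tournament, we can therefore select at most $3\log n$ triples such that every $(u,j)$-triple is split by a selected one. Mark the six edges between each selected triple and $\{u,u_0\}$. After doing this for all $u$ and $j$, the number of marked edges is at most
\[
2m+m^2+18m^2\log n\le M:=20m^2\log n.
\]

\smallskip
\noindent Step 3: The set $W$. A single vertex always has an outer model, so we may assume that $n\ge2M$. Let $\Gamma$ be the union of the marked edges. It is connected and contains at most $M$ vertices of $V$, and by Euler's formula its complement has at most $M^2$ faces. Classify each remaining $v\in V$ by the face that contains it, and by the angle between consecutive marked edges at $u_0$ in which $u_0v$ starts. Let $W$ be a largest class. Then $|W|\ge n/(2M^3)$, as required.

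For every $u\in U$, the edges from $u$ to $W$ are unmarked and use at most two gaps. Indeed, for $u=u_0$ they use only one. For $u\ne u_0$, three different gaps would give a $(u,j)$-triple inside $W$ for some $j$, and no selected triple could split it.

\smallskip
\noindent Step 4: Lifting. Around each $u\in U$, remove a small open disk $D_u$ whose closure meets the drawing only in initial segments of the edges at $u$. Let $\Sigma$ be the remaining surface. We truncate the edges accordingly, and regard the gaps of $u$ as open arcs of $\partial D_u$. Let $D$ be the union of the closed disks. Let $F$ be the component of the complement of $\Gamma\cup D$ that contains $W$, and let $\Omega_u$ be the component of the complement of $\tau_u\cup D$ that contains $F$. Since $\Gamma\cup D$ and $\tau_u\cup D$ are compact connected subsets of the sphere, $F$ and $\Omega_u$ are simply connected. By Step 1, every edge from $W$ to $u$ lies in $\Omega_u$, apart from its end on $\partial D_u$.

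Let $\widetilde\Sigma$ be the universal cover of $\Sigma$. Fix a lift $\widetilde F$ of $F$, and let $\widetilde\Omega_u$ be the lift of $\Omega_u$ containing $\widetilde F$. For every deck transformation $g\ne1$ and every $u\in U$, we have
\begin{equation}\label{eq:disjoint}
\widetilde\Omega_u\cap g\widetilde\Omega_u=\emptyset,\qquad\text{and hence}\qquad
\widetilde F\cap g\widetilde\Omega_u=\widetilde\Omega_u\cap g\widetilde F=\emptyset.
\end{equation}
For an edge $e$ from $W$ to $u$, let $\tilde e$ be its lift starting in $\widetilde F$. Apart from its last point, $\tilde e$ lies in $\widetilde\Omega_u$. Suppose that $e$ ends in the gap $I$. A thin collar along $I$ avoids $\tau_u$ and meets $e$, so it lies in $\Omega_u$. Thus $\Omega_u\cup I$ is simply connected and lifts to a set $\widetilde\Omega_u\cup\widetilde I$. In particular, the lifts of all edges from $W$ to $I$ end on the same boundary arc $\widetilde I$.

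Cutting $\Sigma$ along $m-1$ disjoint arcs gives a polygon, and $\widetilde\Sigma$ consists of copies of this polygon glued in the pattern of a tree. A sufficiently large finite subtree gives a closed disk $\Delta\subset\widetilde\Sigma$ that contains the closures of all the polygonal regions $\widetilde\Omega_u$. The arcs $\widetilde I$ are pairwise disjoint and lie on $\partial\Delta$. In each $\widetilde I$, take a closed subarc containing the ends of the lifted edges and contract it to a point, which will be a port. By Step 3, each $u\in U$ receives at most two ports, and we add isolated ports so that it has exactly two.

Let $H$ be the resulting drawing of the lifted edges. Distinct crossings of $\tilde e$ and $\tilde f$ project to distinct crossings of $e$ and $f$, and edges adjacent in $H$ are adjacent in $G$. So $H$ is an outer drawing satisfying (M1). The other two conditions will follow from the next claim.

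\begin{claim}\label{translate}
Let $e$ and $f$ be edges from $W$ to distinct vertices $x,y\in U$, respectively, and suppose that their ports are linked. Then $\tilde e\cap g\tilde f=\emptyset$ for every deck transformation $g\ne1$.
\end{claim}

\begin{proof}
By \eqref{eq:disjoint}, the arc $g\tilde f$ avoids $\widetilde F$, and $\tilde e$ avoids $g\widetilde F$. So a common point of the two arcs is a proper crossing. It projects to a crossing of $e$ and $f$, and there is at most one such point.

Let $e'$ be another edge from $W$ that ends in the same gap $I$ as $e$. Complete $\tilde e\cup\tilde e'$ to a closed curve by a curve in $\widetilde F$ and a subarc of $\widetilde I$. The two added pieces avoid $g\tilde f$. The closed curve is contractible in $\widetilde\Omega_x\cup\widetilde I$. This set contains neither end of $g\tilde f$, as one end is in $g\widetilde F$ and the other lies over $\partial D_y$. Therefore $g\tilde f$ crosses the closed curve an even number of times. In other words, it crosses $\tilde e$ if and only if it crosses $\tilde e'$.

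By symmetry, we may also replace $f$ by any edge with the same port. So we may assume that $e$ and $f$ start at a common neighbor of the two ports. These two edges are adjacent in $G$, and so they do not cross.
\end{proof}

If $e$ and $f$ cross in $G$, then $\tilde e$ crosses $g\tilde f$ for some $g$. When their ports are linked, Claim~\ref{translate} forces $g=1$. This proves (M2).

For (M3), suppose that the ports $p_1,p_2$ of $x$ alternate with the ports $q_1,q_2$ of $y$, and that $p_i$ and $q_j$ have a common neighbor $v_{ij}$ for all $i,j$. These four vertices are distinct. Let $\alpha$ consist of the truncated edges $xv_{11}$ and $xv_{22}$, joined by a curve in $F$. Let $\beta$ consist of $yv_{21}$ and $yv_{12}$, joined in the same way, with the joining curves in general position. The lifts $\tilde\alpha$ and $\tilde\beta$ through $\widetilde F$ have alternating ends on $\partial\Delta$, so they cross an odd number of times. By \eqref{eq:disjoint} and Claim~\ref{translate}, we have $\tilde\alpha\cap g\tilde\beta=\emptyset$ for all $g\ne1$. Hence $\alpha$ and $\beta$ cross an odd number of times. Closing them up inside $D_x$ and $D_y$, respectively, gives two closed curves on the sphere with an odd number of crossings, which is impossible.
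\end{proof}

\section{Unavoidable patterns in complete bipartite topological graphs}\label{sec:patterns}

In this section, we prove Theorem~\ref{upper}. We need one standard combinatorial lemma and three lemmas on outer drawings.

\begin{lemma}\label{chains}
Suppose that a finite set $T$ carries $\ell$ partial orders, and any two elements are comparable in at least one of them. If $|T|>(k-1)^\ell$, then one of the orders has a chain of $k$ elements.
\end{lemma}

\begin{proof}
Record for each element the size of the longest chain ending there in each of the orders. Distinct elements receive distinct $\ell$-tuples, so some entry is at least $k$.
\end{proof}

Let $v$ and $w$ be distinct inner vertices of an outer drawing. The edges at $v$ cut the disk into sectors. Fix a point $\theta(v,w)$ of the circle that is not a port and belongs to the sector containing $w$. Thus, for any two neighbors $p,q$ of $v$, the points $w$ and $\theta(v,w)$ are on the same side of the path $pvq$. From now on, an \textit{arc} is a proper closed arc of the circle, with its points ordered clockwise. An arc is \textit{clear} for $\{v,w\}$ if it contains neither $\theta(v,w)$ nor $\theta(w,v)$.

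The transitivity in the next lemma is a form of the one used in \cite{KSTZ}. See also the triple rule in \cite{CF}.

\begin{lemma}\label{order}
In an outer drawing, let $J$ be an arc whose ends $a<b$ are ports. There is a partial order $\prec_J$ on the common neighbors of $a$ and $b$ in which $v$ and $w$ are comparable exactly when $J$ is clear for $\{v,w\}$. Moreover, if $v\prec_Jw$, then two edges $vp$ and $wq$ with $p,q\in J$ cross if and only if $q<p$.
\end{lemma}

\noindent Consequently, the edges between $s$ ports in $J$ and a chain of $t$ vertices form a drawing weakly isomorphic to a subgraph of $C_{s,t}$.

\begin{proof}
Let $R_v$ be the open region bounded by $J$ and the path $avb$. Then $J$ is clear for $\{v,w\}$ if and only if $w\notin R_v$ and $v\notin R_w$. In this case the paths $avb$ and $awb$ must cross, since otherwise the two regions are nested. They cross only once, because a simple drawing of a $4$-cycle has at most one crossing \cite{Wo}. We write $v\prec_Jw$ if $J$ is clear for $\{v,w\}$ and $vb$ crosses $wa$. Every pair for which $J$ is clear is then related in exactly one direction.

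Suppose that $v\prec_Jw$. The edge $wb$ does not cross $avb$, so it stays outside the closure of $R_v$ until it reaches $b$. The edge $wa$ crosses $avb$ once, so it arrives at $a$ inside $R_v$. That is, $aw$ lies between $av$ and $J$ at $a$. Symmetrically, $bv$ lies between $bw$ and $J$ at $b$.

Now let $v\prec_Jw\prec_Jz$. Then $az$ leaves $a$ inside $R_v$, and $bv$ leaves $b$ inside $R_z$. Since $az$ crosses $wb$, it must exit $R_v$. It can do so only by crossing $vb$, and it cannot return. Thus $z\notin R_v$. Likewise, $bv$ exits $R_z$ at this crossing and cannot return, so $v\notin R_z$. Hence $v\prec_Jz$.

For the last statement, let $v\prec_Jw$. For edges $vp$ and $wq$ with distinct $p,q\in J$, put
\[
\psi(p,q)=[\,vp\text{ crosses }wq\,]+[\,q<p\,]\pmod 2,
\]
where brackets denote indicators. Let $p<p'$ be neighbors of $v$ in $J\setminus\{q\}$. The vertex $w$ lies outside the region bounded by $pvp'$ and the subarc of $J$ from $p$ to $p'$. So $wq$ crosses $pvp'$ an odd number of times exactly when $p<q<p'$, which says that $\psi(p,q)=\psi(p',q)$. In the same way, $\psi$ is unchanged when its second argument changes, as long as the two arguments remain distinct. If $p\ne a$, we get $\psi(p,q)=\psi(p,a)=\psi(b,a)=0$. If $p=a$, we get $\psi(a,q)=\psi(a,b)=0$.
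\end{proof}

\begin{lemma}\label{outer}
Let $k\ge2$ and $d\ge1$. A complete bipartite outer drawing with $2k-2+d$ ports and more than $(k-1)^{2\lceil(k-1)/d\rceil+1}$ inner vertices contains a copy of $C_{k,k}$.
\end{lemma}

\begin{proof}
Put $m=2k-2+d$ and $j=\lceil(k-1)/d\rceil$, and number the ports clockwise modulo $m$. For $0\le i\le2j$, let $J_i$ be the arc from port $i(k-1)$ to port $(i+1)(k-1)$. It contains $k$ ports. These arcs are laid end to end, and $(2j+1)(k-1)\le jm$. So a point that is not a port lies in at most $j$ of them. Hence, for each pair of inner vertices, one of the $2j+1$ arcs is clear. By Lemma~\ref{chains}, one of the orders $\prec_{J_i}$ has a chain of $k$ vertices, and Lemma~\ref{order} completes the proof.
\end{proof}

\begin{lemma}\label{swap}
In an outer model, let $J$ be an arc containing the ports $x^-<x^+$ of $x\in U$ and the ports $y^-<y^+$ of $y\in U$. If $v$ is adjacent to $x^-$ and $y^+$, and $w$ is adjacent to $x^+$ and $y^-$, then $J$ is not clear for $\{v,w\}$.
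\end{lemma}

\begin{proof}
Suppose that $J$ is clear. Then $w$ lies outside the region bounded by the path $x^-vy^+$ and the subarc of $J$ between $x^-$ and $y^+$. By (M1), the edge $wx^+$ does not cross $vx^-$. So it crosses $vy^+$ if and only if $x^+$ lies between $x^-$ and $y^+$, that is, if and only if $x^+<y^+$. Exchanging the roles of $(v,x)$ and $(w,y)$, we find that the same two edges cross if and only if $y^+<x^+$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}(i)]
Let $G$ be a complete bipartite simple topological graph with $|U|=m$ and $|V|=n=\lceil2^mk^{2k/d+C}\rceil$, where $C$ is a large constant. We have $m\le3k$ and $\log n=O(Ck\log k)$. So Lemma~\ref{model} gives an outer model with more than $2^mk^{2k/d+3}$ inner vertices. Each of them is adjacent to exactly one of the two ports of every $u\in U$. Hence more than $k^{2k/d+3}$ of them are adjacent to the same $m$ ports. By Lemma~\ref{outer}, the model contains a copy of $C_{k,k}$, and so does $G$.
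\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}(ii)]
For $3k-2\le m<1800k$, the bound follows from part (i) with $d=k$. For larger $m$, let $s=\min(\lfloor m/300\rfloor,6k^2)$, so that $6k\le s\le6k^2$. It suffices to show that $N(300s,k)\le k^{O(1)}L$, where $L=2^ke^{k^2/s}$. Note that
\begin{equation}\label{eq:ratio}
\binom sk\Big/\binom{\lceil s/2\rceil}{k}\le2^k\prod_{i=0}^{k-1}\Big(1+\frac{i}{s-2i}\Big)\le L.
\end{equation}

Suppose that $G$ is a complete bipartite simple topological graph with no copy of $C_{k,k}$, where $|U|=300s$ and $|V|=\lceil k^CL\rceil$ for a large constant $C$. Lemma~\ref{model} gives an outer model for a set $W$ with
\[
|W|\ge4k^4(s+1)^2L.
\]
We say that inner vertices \textit{agree} on $B\subset U$ if, for each $u\in B$, they are adjacent to the same port of $u$. Lemma~\ref{outer} with $d=k-1$ gives the following.

\begin{claim}\label{agree}
If $|B|\ge3k$, then any set of inner vertices that agree on $B$ has size at most $k^3$.
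\end{claim}

Cover the $600s$ ports by ten disjoint arcs, each containing $60s$ ports. We call them the \textit{basic arcs}. Divide $U$ into $55$ groups according to the set of one or two basic arcs that contain the ports of a vertex. Call a group \textit{heavy} if it has at least $s$ vertices. There are three heavy groups that use pairwise disjoint sets of basic arcs. Otherwise, a maximal family of such groups would give at most four basic arcs containing a port of every vertex in a heavy group, and we would have $|U|\le4\cdot60s+55s<300s$. Choose $s$-element subsets $B_1,B_2,B_3$ of these three groups.

Suppose first that the basic arcs of two of the groups alternate around the circle, say those of $B_1$ and $B_2$. By (M3), each $x\in B_1$ has a port $x^*$ such that at least $s/2\ge3k$ vertices $y\in B_2$ have a port not linked to $x^*$. The neighbors of $x^*$ agree on these vertices $y$, so there are at most $k^3$ of them by Claim~\ref{agree}. The inner vertices adjacent to none of the ports $x^*$ agree on $B_1$. Hence $|W|\le(s+1)k^3$, a contradiction.

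So the three sets of basic arcs form a non-crossing partition of their union, and at least two of its classes are cyclic intervals. After renumbering, there are disjoint arcs $J_1$ and $J_2$ such that $J_i$ contains all ports of $B_i$, and both avoid the basic arcs of $B_3$.

For $i=1,2$ and $x\in B_i$, denote the ports of $x$ by $x^-<x^+$ in the order of $J_i$. Classify the inner vertices by the two numbers that count their neighbors in $\{x^-:x\in B_1\}$ and in $\{x^-:x\in B_2\}$. Some class has at least $|W|/(s+1)^2$ vertices. By Claim~\ref{agree}, we can greedily choose from this class a set $W'$ with
\[
|W'|\ge\frac{|W|}{2k^3(s+1)^2}\ge2kL,
\]
in which no two vertices agree on $B_1$ and no two agree on $B_2$.

Let $v,w\in W'$ be distinct, and let $i\in\{1,2\}$. The two vertices do not agree on $B_i$, but they have equally many neighbors $x^-$ with $x\in B_i$. So there are $x,y\in B_i$ as in Lemma~\ref{swap}, and $J_i$ is not clear for $\{v,w\}$. Thus one of the points $\theta(v,w),\theta(w,v)$ lies in $J_1$ and the other lies in $J_2$. It follows that the basic arcs of $B_3$ are clear for every pair in $W'$.

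Color one port of each vertex of $B_3$ red and the other blue, in such a way that each color class lies in a single basic arc. Every vertex of $W'$ has at least $\lceil s/2\rceil$ neighbors of one color. By double counting and \eqref{eq:ratio}, some monochromatic set $S$ of $k$ ports has at least
\[
|W'|\binom{\lceil s/2\rceil}{k}\Big/\left(2\binom sk\right)\ge k
\]
common neighbors in $W'$. Let $J$ be the shortest subarc of the relevant basic arc that contains $S$. By Lemma~\ref{order}, these common neighbors form a chain in $\prec_J$, and $k$ of them span a copy of $C_{k,k}$ with $S$. This gives a copy in $G$, a contradiction.
\end{proof}

\subsection{Constructions: Proof of Proposition~\ref{lower}}

The only property of $C_{k,k}$ that we use is that each of its $4$-cycles has a crossing.

\smallskip
\noindent\textbf{Half-circles.} As in \cite{KSTZ}, place the vertices on the $x$-axis and draw every edge as a half-circle above or below the axis. We put all of $U$ to the left of all of $V$. For vertices $u<u'<v<v'$ with $u,u'\in U$ and $v,v'\in V$, the $4$-cycle on them has a crossing if and only if $uv$ and $u'v'$ are on the same side of the axis.

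Suppose that $u_1<\dots<u_k$ in $U$ and $v_1<\dots<v_t$ in $V$, where $t\ge2$, span no plane $4$-cycle. By comparing each edge with $u_1v_1$ or with $u_kv_t$, we see that
\begin{equation}\label{eq:pages}
\text{all edges $u_iv_j$, except possibly $u_1v_t$ and $u_kv_1$, are on the same side.}
\end{equation}
If $|U|=m$, $|V|=n$, and the sides are chosen independently and uniformly at random, then the expected number of copies of $C_{k,k}$ is at most $\binom mk\binom nk2^{3-k^2}$. This is less than $1$ when $mn\le2^k$ and $k\ge3$, which proves (ii).

\smallskip
\noindent\textbf{Rays.} Let $m=2k-2+d$ with $0\le d\le k$, and consider the $m$ directions with angles $2\pi i/m$. Let $P$ be a finite point set such that no line through two of its points is parallel to one of these directions. From every point of $P$, draw a ray in each direction. On a sufficiently large circle, the rays arrive in $m$ separate bundles, one for each direction. Cut them at the circle and join each bundle to a new vertex just outside. This is a simple drawing $D(P)$ of $K_{m,|P|}$.

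Suppose that a set $S$ of $k$ directions and a set $T\subset P$ span a copy of $C_{k,k}$. For any two points of $T$, all directions in $S$ point to the same side of the line through them, since two directions pointing to opposite sides would give a plane $4$-cycle. Any $k$ of our directions in an open half-plane span an angle of at least $2\pi(k-1)/m$. So the angles, modulo $\pi$, of the lines that have all of $S$ on one side form an open interval $I_S$ of length at most
\[
\pi-\frac{2\pi(k-1)}{m}=\frac{\pi d}{m},
\]
whose ends are multiples of $\pi/m$. For $d=0$ there is no such line, and therefore $N(2k-2,k)=\infty$.

Now let $d\ge1$ and $\ell=\lfloor m/d\rfloor$. For $1\le j\le\ell$, let $z_j$ be the unit vector with angle $\phi_j=(jd+\frac12)\pi/m$. Each interval $I_S$ contains at most one of the angles $\phi_j$. For a sufficiently small $\eta>0$, let
\[
P=\Big\{\sum_{j=1}^{\ell}i_j\eta^jz_j:\ i_1,\dots,i_\ell\in\{1,\dots,k-1\}\Big\}.
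\]
If the index sequences of two points first differ in position $j$, then the line through them has angle close to $\phi_j$. This angle belongs to $I_S$ only if $\phi_j$ does. So all pairs in $T$ must first differ in the same position, which forces $|T|\le k-1$. Hence $D(P)$ contains no copy of $C_{k,k}$, and $|P|=(k-1)^\ell$.

\smallskip
\noindent\textbf{Combining the two.} Greedily choose a family $\mathcal A$ of $\lfloor m/2\rfloor$-element subsets of $U$ with pairwise symmetric differences of size at least $d+4$, such that
\[
|\mathcal A|\ge\binom{m}{\lfloor m/2\rfloor}\Big/\sum_{i\le d+3}\binom mi.
\]
Take the half-circle drawing with one vertex $v_A$ for each $A\in\mathcal A$, in which the edges from $v_A$ to $A$ are above the axis and its other edges are below. Two such vertices have at most $\lceil m/2\rceil-\lceil(d+4)/2\rceil=k-3$ common neighbors on either side. By \eqref{eq:pages} with $t=2$, they span a plane $4$-cycle together with any $k$ vertices of $U$.

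Replace a small disk around each $v_A$ by the part of $D(P)$ inside its large circle. Continue the $m$ bundles along the $m$ edges of $v_A$, keeping the curves of each bundle close to the edge and disjoint until their common endpoint. (Substitutions of this kind also appear in \cite{CF}.) We obtain a simple drawing of $K_{m,|\mathcal A||P|}$, in which edges from different disks cross exactly when the original edges did. A copy of $C_{k,k}$ cannot use vertices from two different disks, as it would contain a plane $4$-cycle. It cannot use only one disk either, by the choice of $P$. This proves (i). \qed

\section{Plane paths}\label{sec:paths}

In this section, we apply Lemma~\ref{model} to graphs that need not be complete bipartite.

\begin{proof}[Proof of Theorem~\ref{dense}]
Take a bipartite subgraph of $G$ with parts $X$ and $Y$ and at least $\delta n^2/2$ edges. At least $\delta n/4$ vertices of $Y$ have degree at least $\delta n/4$ in it. Let $m=\lceil48t/\delta\rceil$. For large $C$ we have $m\le\delta n/4\le|X|$, so we can choose a uniformly random $m$-element set $U\subset X$. For each of the above vertices, the number of neighbors in $U$ has mean at least $12t$ and variance at most its mean. By Chebyshev's inequality, it is at least $6t$ with probability at least $2/3$.

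Fix $U$ so that $\Omega(\delta n)$ vertices of $Y$ have at least $6t$ neighbors in $U$. Some $u_0\in U$ is adjacent to at least a fraction $6t/m=\Omega(\delta)$ of them, and we let $V$ consist of these neighbors of $u_0$. Lemma~\ref{model} gives an outer model $H$ for a set $W\subset V$ with
\[
|W|=\Omega\Big(\frac{\delta^2n}{m^6\log^3n}\Big)=\Omega\Big(\frac{\delta^8n}{t^6\log^3n}\Big).
\]

Call a triple of ports \textit{good} for $v\in W$ if all three are adjacent to $v$, and each of the three arcs between them contains at least $t$ neighbors of $v$. Each $v$ has at least $t^3$ good triples: divide its neighbors into six consecutive blocks of size at least $t$, and pick one port from each of the first, third, and fifth blocks. There are at most $(2m)^3$ triples. So one triple is good for
\[
\Omega(\delta^3|W|)=\Omega\Big(\frac{\delta^{11}n}{t^6\log^3n}\Big)
\]
vertices, which is more than $t^3$ when $C$ is large. For any two of these vertices, one of the three arcs is clear. By Lemmas~\ref{chains} and~\ref{order}, one of the three arcs, say $J$, has a chain $T$ of $t$ of these vertices in $\prec_J$.

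For each $v\in T$, fix a set $S_v$ of $t$ neighbors of $v$ in $J$. Since there are $2m$ ports, the Cauchy--Schwarz inequality gives $\sum_{v,w\in T}|S_v\cap S_w|\ge t^4/(2m)$. Thus, for some $w\in T$, there are at least $t^3/(2m)=\Omega(\delta t^2)$ edges between $T$ and $S_w$ in $H$. By Lemma~\ref{order}, they form a drawing weakly isomorphic to a subgraph of $C_{t,t}$. The ports in $S_w$ have the common neighbor $w$, so the same is true of the corresponding edges of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{paths}]
We first recall the argument of Perles showing that a subgraph of $C_{t,t}$ with more than $(k-1)t$ edges contains a plane path of length $k$. Take the two lines to be vertical. Perform $k-1$ rounds, alternating between the lines. In each round, every vertex on the current line deletes the remaining edge to its highest neighbor, if it has one. Some edge $e_k$ survives. For $i=k-1,\dots,1$, let $e_i$ be the edge deleted in round $i$ by the endpoint of $e_{i+1}$ on the line of that round. The walk $e_k,\dots,e_1$ moves strictly upwards on both lines, so it is a plane path.

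Now apply Theorem~\ref{dense} with $t=\lceil k/(c\delta)\rceil$. It shows that a simple topological graph with $n$ vertices and at least $\delta n^2$ edges has a plane path of length $k$ whenever $n\ge C'\delta^{-20}k^9\log^3n$, where $C'$ is an absolute constant. Taking $\delta=1/4$ gives the first statement. If there is no plane path of length $k$, then $\delta=O((k^9\log^3n/n)^{1/20})=O(\sqrt k\,n^{-1/21})$, which gives the second.
\end{proof}

\section{Related problems and concluding remarks}\label{sec:remarks}

\noindent\textbf{1.} Let $n(k)$ be the least $n$ such that every simple drawing of $K_{n,n}$ contains a copy of $C_{k,k}$. Let $b(k)$ be the least $n$ such that every $2$-coloring of the edges of $K_{n,n}$ contains a monochromatic $K_{k,k}$. By \eqref{eq:pages} and Theorem~\ref{main},
\[
b(k-1)\le n(k)\le k^{O(1)}2^k.
\]
Proposition~\ref{lower}(ii) gives $n(k)>2^{k/2}$, so $n(k)=2^{\Theta(k)}$. We have not determined the base of the exponential. An upper bound with base less than $2$ would imply the same for $b(k)$, for which the best upper bounds we know, due to Mubayi \cite{Mu} and Person \cite{Pe}, are of the form $2^{(1+o(1))k}$.

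\medskip

\noindent\textbf{2.} Estimates \eqref{eq:small} and \eqref{eq:large} determine $\log N(m,k)$ asymptotically when $2k-1\le m\le(2+o(1))k$, and when $m/k\to\infty$ with $m\le2^{o(k)}$. For $m=\lfloor\lambda k\rfloor$ with $\lambda>2$ fixed, they show, together with monotonicity, that it lies between $(1-o(1))k$ and $(2+o(1))k$. The leading constant in this range remains open.

\medskip

\noindent\textbf{3.} The best exponent $\epsilon(k)$ in Theorem~\ref{turan} lies between $1/(2k-1)$ and $2/(k+1)$. Can one take $\epsilon(k)=1/k$, as in the K\H{o}v\'ari--S\'os--Tur\'an theorem? For $k=2$, this was proved by Janzer, Janzer, Methuku, and Nagy \cite{JJMN}.

\end{document}
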